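\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\E}{\mathbb E}
\newcommand{\cP}{\mathcal P}
\newcommand{\one}{\mathbf 1}
\newcommand{\tp}{^{\mathsf T}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\Mark}{\textup{\textsc{Mark}}}
\newcommand{\Free}{\textup{\textsc{Free}}}
\newcommand{\Overlap}{\textup{\textsc{Overlap}}}
\allowdisplaybreaks

\title{Large Induced Expanders at a Constant Conductance Gap:\\[0.2em]
\Large Sublinear Testers and the Optimal Tradeoff}
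\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\cP_{\alpha,\phi}$ be the class of bounded-degree $n$-vertex graphs in which some set of at least $\alpha n$ vertices induces a subgraph of conductance at least $\phi$. Peng and Shen showed that $O(\phi^{-2}\sqrt n\log n)$ queries separate $\cP_{\alpha,\phi}$ from the complement of $\cP_{\kappa\alpha,\mu\phi^2}$ for some $\mu=\Theta(1/\log n)$, and that $n^{1/2+\Omega(\mu)}$ queries are necessary. They asked whether the lower bound can be attained for constant $\mu$, and whether $\sqrt n\,\mathrm{polylog}(n)$ queries can reach $\mu=\Theta(\log\log n/\log n)$.

We answer both questions. For fixed $\alpha\in(0,1]$ and $\kappa\in(0,1)$, and for every $0<\mu\le1$, we give a tester with $O(n^{1/2+C\mu}/(\mu\phi^2))$ queries, where $C$ depends only on $\alpha$ and $\kappa$. In the range of the lower bound, the query exponent is therefore $1/2+\Theta(\mu)$. We also prove that $C$ must grow at least like $\log(1/\alpha)$, so no such tradeoff holds uniformly in $\alpha$. As consequences, we obtain a tolerant expansion tester and a Cheeger-type test for sparse balanced cuts, neither of which loses a factor depending on $n$.

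The main obstacle is that the rest of the graph may contribute polynomially many slowly decaying eigenvectors. We suppress them by vertex weights obtained from a fractional greedy packing of walks whose endpoints are unusually likely. The expander keeps almost all of its weight, the weights can be sampled locally, and the reweighted walk has a low-rank approximation that can be learned from collisions.
\end{abstract}

\tableofcontents

\section{Introduction}

An expander has no sparse cut, and a random walk on it mixes in logarithmically many steps. Goldreich and Ron~\cite{GR00} proposed to test for expansion by counting collisions among about $\sqrt n$ short walks. The analysis of this idea came in two stages. Czumaj and Sohler~\cite{CS10} showed that $\widetilde O(\sqrt n)$ queries separate graphs of conductance $\phi$ from graphs that are far from conductance $\Theta(\phi^2/\log n)$. Kale and Seshadhri~\cite{KS11} and Nachmias and Shapira~\cite{NS10} then replaced the factor $1/\log n$ by any small constant $\mu$, using $n^{1/2+O(\mu)}$ queries. Clusterability testing went through the same two stages~\cite{CPS15,CKKMP18}.

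The second stage compares walk distributions at inverse-polynomial precision, and for this it needs all of a YES instance to be well behaved. Algorithms that allow part of the graph to be arbitrary have kept the logarithmic loss, even when that part is small~\cite{KPS13,Peng20}.

Peng and Shen~\cite{PS26} recently introduced a problem in which most of the graph may be arbitrary. The task is to decide whether some constant fraction of the vertices, called a \emph{core}, induces an expander. They carried out the first stage for this problem and proved a lower bound of the form $n^{1/2+\Omega(\mu)}$. The second stage remained open, and to our knowledge no $o(n)$-query tester was known for any constant conductance gap.

\begin{quote}
\emph{Do $n^{1/2+O(\mu)}$ queries suffice to detect a large induced expander with rejection threshold $\mu\phi^2$, regardless of what surrounds it?}
\end{quote}

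We show that they do whenever the density of the core is fixed. We also show that the constant in the exponent has to depend on this density.

\subsection{Query model and testing promises}

We use the definitions of~\cite{PS26}. The input is a simple graph $G=(V,E)$ with $V=[n]$, $n\ge2$, and degrees bounded by a constant $d$. A query $(v,i)$ reveals the $i$-th neighbor of $v$, or the fact that there is none. The \emph{inner conductance} of an induced subgraph is
\[
 \Phi_{\rm in}(G[U])=\min_{S\subseteq U,\ 0<|S|\le|U|/2}\frac{|E(S,U\setminus S)|}{d|S|},
\]
with value $1$ on singletons. We write $G\in\cP_{\alpha,\phi}$ if $\Phi_{\rm in}(G[U])\ge\phi$ for some $U$ with $|U|\ge\alpha n$.

In \emph{structural testing}, the YES class is $\cP_{\alpha,\phi}$ and the NO class is the complement of $\cP_{\kappa\alpha,\mu\phi^2}$. We assume $\kappa<1$, because the case $\kappa=1$ has linear query complexity~\cite[Theorem~7.1]{PS26}. In \emph{distance testing}, the NO class is given by $\dist_d(G,\cP_{\alpha,\mu\phi^2})>\varepsilon$. Here $\dist_d$ is the least number of edge changes leading to a graph in the class with degrees at most $d$, divided by $dn$.

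\subsection{Main results}

\noindent\textbf{Upper bound for structural testing.}
Our main theorem covers every multiplier $\mu$, whether constant or dependent on $n$.

\begin{theorem}[Structural testing]\label{thm:main}
For $\alpha\in(0,1]$ and $\kappa\in(0,1)$ there is a constant $C_{\alpha,\kappa}$, polynomial in $1/\alpha$ and $1/(1-\kappa)$, with the following property. For all $\phi,\mu\in(0,1]$ and $\delta\in(0,1/3]$, there is an algorithm that
\begin{enumerate}
\item accepts each $G\in\cP_{\alpha,\phi}$ with probability at least $1-\delta$;
\item rejects each $G\notin\cP_{\kappa\alpha,\mu\phi^2}$ with probability at least $1-\delta$;
\end{enumerate}
and whose number of queries is always
\[
 O_{\alpha,\kappa,d}\Bigl(\frac{n^{1/2+C_{\alpha,\kappa}\mu}}{\mu\phi^2}\log\frac1\delta\Bigr).
\]
\end{theorem}

At $\mu=\Theta(1/\log n)$ this is the bound $O(\phi^{-2}\sqrt n\log n\log(1/\delta))$ of~\cite[Theorem~1.1]{PS26}, with a larger hidden constant. A small constant $\mu$ gives $O(n^{0.51})$ queries and a rejection threshold independent of $n$. For small $\mu$ the running time is of the same form (Remark~\ref{rem:time}).

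For $d=512$ and fixed $\alpha$, $\kappa$ and $\phi\le9/20$, Peng and Shen proved that $\Omega(n^{1/2+c_{\kappa,\phi}\mu})$ queries are necessary, uniformly in $\mu\in(0,1]$, where $c_{\kappa,\phi}>0$~\cite[Theorem~6.1]{PS26}. A tester for one multiplier also works for all smaller ones, so we may apply Theorem~\ref{thm:main} with $\max\{\mu,1/\log_2 n\}$. This gives the following.

\begin{corollary}[The tradeoff]\label{cor:tradeoff}
Let $d=512$, and fix $\alpha\in(0,1]$, $\kappa\in(0,1)$ and $\phi\in(0,9/20]$. Uniformly in $\mu\in(0,1]$, the query complexity of structural testing with error $1/3$ lies between
\[
 \Omega\bigl(n^{1/2+c_{\kappa,\phi}\mu}\bigr)\qquad\text{and}\qquad O\bigl(n^{1/2+C_{\alpha,\kappa}\mu}\log n\bigr).
\]
In particular, $\sqrt n\,\mathrm{polylog}(n)$ queries suffice if and only if $\mu=O(\log\log n/\log n)$.
\end{corollary}

\medskip\noindent\textbf{Lower bound for small cores.}
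For fixed $\alpha$, Corollary~\ref{cor:tradeoff} settles both questions in~\cite[Section~1.4]{PS26}. The second question there writes the exponent as $1/2+O_{\kappa,\phi}(\mu)$, and the coefficient in the known lower bound does not involve $\alpha$ either. We show that an upper bound with a coefficient independent of $\alpha$ is impossible.

\begin{theorem}[Dependence on the core density]\label{thm:lower}
There is an absolute constant $\xi>0$ such that the following holds for $d=512$ and $\phi=1/10$. Fix $\kappa\in(0,1)$, $\mu\in(0,1]$ and $0<\alpha\le2^{-10^4/\mu}$. Then structural testing with error $1/3$ requires $\Omega_{\alpha,\kappa,\mu}(n^{1/2+\xi})$ queries, even for adaptive algorithms.
\end{theorem}

Taking $\mu=10^4/\log_2(1/\alpha)$ shows that any valid coefficient in Theorem~\ref{thm:main} satisfies $C_{\alpha,\kappa}=\Omega(\log(1/\alpha))$ as $\alpha\to0$.

\medskip\noindent\textbf{Tolerant testing and balanced cuts.}
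The logarithmic loss also disappears from distance testing~\cite[Theorem~1.3]{PS26}, and the tester can accept graphs that are only close to the property.

\begin{theorem}[Tolerant distance testing]\label{thm:distance}
Fix $d\ge3$, $\alpha\in(0,1]$ and $\varepsilon\in(0,1)$. Let $\phi\in(0,1]$ and $0<\mu\le1/(32(d+1))$. For all sufficiently large $n$, one can distinguish
\[
 \dist_d(G,\cP_{\alpha,\phi})\le\frac{\phi\min\{\alpha,\varepsilon\}}{32}
 \qquad\text{from}\qquad
 \dist_d(G,\cP_{\alpha,\mu\phi^2})>\varepsilon
\]
with error $1/3$ and $O(n^{1/2+O(\mu)}/(\mu\phi^2))$ queries. The hidden constants depend only on $d,\alpha,\varepsilon$.
\end{theorem}

The case $\alpha=1$ extends the tradeoff of~\cite{KS11,NS10} to expanders in which a constant fraction of the edges has been changed adversarially. The same algorithm detects sparse balanced cuts.

\begin{theorem}[Balanced cuts]\label{thm:cut}
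Fix $d$ and $0<b'<b\le1/3$. There is $\mu_0>0$ such that, for $\phi\in(0,1]$ and $0<\mu\le\mu_0$, the following two cases can be distinguished with error $1/3$ and $O(n^{1/2+O(\mu)}/(\mu\phi^2))$ queries:
\begin{enumerate}
\item every $S$ with $b'n\le|S|\le n/2$ has $|E(S,V\setminus S)|\ge\phi d|S|$;
\item some $S$ with $bn\le|S|\le n/2$ has $|E(S,V\setminus S)|\le\mu\phi^2d|S|$.
\end{enumerate}
\end{theorem}

\subsection{Related work}

\noindent\textbf{Testers with a constant gap.}
Chiplunkar et al.~\cite{CKKMP18} test clusterability through the Gram matrix of the walk distributions of sampled vertices, and Gluch et al.~\cite{GKLMS21} recover a spectral embedding from such a matrix. Our sketch builds on their approach. In those papers the promise guarantees that the walk matrix has few large eigenvalues, whereas we have to create this situation. Melissaris~\cite{Mel26} recently obtained exponents arbitrarily close to $1/2$, with a constant gap, for the property that all connected components expand. Like that tester, ours runs its expensive checks only where walks have collided. None of these results allows an arbitrary exterior.

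\medskip\noindent\textbf{Trace chains.}
Watching a walk only while it is in a distinguished set is the main tool of~\cite{KPS13,Peng20,PS26}. Yoshida~\cite{Yos26} combines it with the memorylessness of geometrically stopped walks to test bipartiteness with tolerance $\Theta(1/\log n)$. Lemma~\ref{lem:rare} uses the same combination.

\medskip\noindent\textbf{Removing small sparse sets.}
With access to the whole graph, Arora, Barak and Steurer~\cite{ABS15} reduce the number of large eigenvalues by cutting off small nonexpanding sets. Orecchia, Sachdeva and Vishnoi~\cite{OSV12} find balanced cuts by modifying the walk on unbalanced ones over $O(\log n)$ rounds. Our weights serve a similar purpose, but can be accessed locally.

\medskip\noindent\textbf{Local primitives.}
We estimate transition probabilities by the bidirectional method of Lofgren, Banerjee and Goel~\cite{LBG15}, which uses the push operation of~\cite{ACL06}. Our sampler for the weights is a fractional version of the local greedy algorithm of Nguyen and Onak~\cite{NO08}. Its cost bound is an analogue of a theorem of Yoshida, Yamamoto and Ito~\cite{YYI09}; a potential-function proof of that theorem appears in~\cite{DMM26}. Our last step searches for a large subset of points with small covariance, a task familiar from list-decodable mean estimation~\cite{CSV17}.

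\subsection{Open questions}

The best coefficient of $\mu$ in the exponent is known only to lie between $\Omega(\log(1/\alpha))$ and $\mathrm{poly}(1/\alpha)$. Its dependence on $\phi$ is also undetermined, since $C_{\alpha,\kappa}$ does not involve $\phi$ while $c_{\kappa,\phi}$ is proportional to $\phi^2$. It would also be interesting to know whether a signed version of our weights yields a bipartiteness tester with constant tolerance, as asked by Fei and Rubinfeld~\cite{FR26}.

\subsection{Organization}

Section~\ref{sec:overview} gives an informal account of the proofs, and Section~\ref{sec:prelim} fixes notation. Theorem~\ref{thm:main} is proved in Section~\ref{sec:tester}, Theorems~\ref{thm:distance} and~\ref{thm:cut} in Section~\ref{sec:distance}, and Theorem~\ref{thm:lower} in Section~\ref{sec:lower}.

\section{Technical overview}\label{sec:overview}

\subsection{The tester for structural testing}

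A NO instance splits into parts of size less than $\kappa\alpha n$ with $O(\mu\phi^2dn)$ edges between them. A walk that is long enough to mix in a core crosses between parts about $\mu\log n$ times. The tester of~\cite{PS26} needs this number to be small, which forces $\mu=O(1/\log n)$. For constant $\mu$, the partition leaves only a signal of relative size $n^{-O(\mu)}$. In a YES instance the exterior can disturb the walk by much more than this. It may, for example, contain $n^{0.9}$ poorly connected pieces, each with its own slowly decaying eigenvector.

We work with the chain $R$ whose step is a lazy walk of geometric length with mean $\Theta(1/(\mu\phi^2))$. A step of $R$ seldom changes parts in a NO instance. In a YES instance, $R$ is small on mean-zero vectors supported on the core. An approximation of $R$ with small constant error in operator norm would therefore decide the problem. We obtain one after reweighting the vertices. Below, $s=\Theta(1+\mu\log n)$, and $\theta$ and $K$ are of size $e^{\Theta(s)}$.

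\subsubsection{Packing heavy paths}

Call an $s$-step path of $R$ from $x$ to $y$ \emph{heavy} if $R^s(x,y)\gtrsim K/n$. The remaining entries of $R^s$ form a matrix of squared Frobenius norm $O(K)$, and such a matrix can be learned from $\mathrm{poly}(K)$ sampled rows. So the heavy paths are the only difficulty.

Give each vertex weight $1$. Each heavy path then drains weight from its vertices, at a rate equal to its probability times the product of their current weights. These rates only decrease, and a vertex has just one unit to lose. At time $\theta$ the heavy paths through any vertex thus have total weighted probability at most $1/\theta$.

The core is barely affected. A walk that has spent time $\Theta(\phi^{-2}\log n)$ in the core has mixed there, and it is then unlikely to end at one of the $O(n/K)$ heavy endpoints. Heavy paths therefore have few of their vertices in the core. This must remain true when paths are biased by the current weights, which is the content of Lemma~\ref{lem:core}.

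\subsubsection{Local access and the final test}

A coin whose bias is the weight of $x$ can be tossed by a recursive procedure. It examines $\mathrm{poly}(\theta)$ paths on average over $x$, and checking one path for heaviness costs about $\sqrt n$ queries. We cannot afford this for each of the $\sqrt n$ walks in a collision experiment. However, only colliding walks affect the estimate, and for random starting vertices there are just $e^{O(s)}$ of them in expectation.

We thus learn a sampled version of the $2s$-th power of the reweighted chain, with error $e^{-\Omega(s)}$. Taking the $2s$-th root gives a sketch of the chain itself with small constant error. The sketch assigns a vector to each sampled vertex. Vectors from the core have small covariance, while in a NO instance one linear map of bounded norm recovers the parts from the vectors. A small convex program tells these cases apart.

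\subsection{The lower bound for small cores}

We give each vertex a hidden position in a hypercube of dimension $k=\Theta(1/\mu)$, so that an edge changes at most one coordinate. Any induced subgraph of conductance $\Omega(\mu)$ then lies mostly in a Hamming ball of radius $k/16$. In the YES instance, the vertices at one position contain a core. In the NO instance, the subgraph over each such ball falls into many components. The difference is visible only on cycles that stay in one ball. Paths escape from these balls at a rate independent of $k$, so finding such a cycle costs $n^{1/2+\Omega(1)}$ queries, however small $\mu$ is.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Matrices.}
We write $\|\cdot\|$ for the Euclidean and operator norms, $\|\cdot\|_F$ for the Frobenius norm, and $\preceq$ for the semidefinite order. The standard basis vectors $e_x$ are rows, and $a^{\otimes2}=a\tp a$ for a row vector $a$. We use three standard facts (see~\cite{Bha97}).

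\begin{lemma}[Matrix inequalities]\label{lem:matrix}
Let $X,Y$ be real symmetric matrices.
\begin{enumerate}
\item If $f:\mathbb R\to\mathbb R$ is $c$-Lipschitz, then $\|f(X)-f(Y)\|_F\le c\|X-Y\|_F$.
\item If $0\preceq X\preceq Y$ and $0<p\le1$, then $X^p\preceq Y^p$.
\item A nonnegative matrix whose row and column sums are at most $c$ has norm at most $c$.
\end{enumerate}
\end{lemma}

If $\widehat S$ is the average of $m$ independent copies of a random vector or matrix of Frobenius norm at most $c$, then additivity of variance gives
\begin{equation}\label{eq:variance}
 \E\|\widehat S-\E\widehat S\|_F^2\le c^2/m.
\end{equation}

\paragraph{The walk and its resolvent.}
The lazy walk $P$ crosses each incident edge with probability $1/(2d)$ and otherwise stays in place. Its Laplacian $L=I-P$ satisfies $v\tp Lv=\frac1{2d}\sum_{xy\in E}(v_x-v_y)^2$. For $0<\gamma\le1$ put
\[
 R=(I+L/\gamma)^{-1}=\frac{\gamma}{1+\gamma}\sum_{j\ge0}\frac{P^j}{(1+\gamma)^j}=\int_0^\infty\gamma e^{-\gamma\sigma}e^{-\sigma L}\,d\sigma .
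\]
This matrix is symmetric, stochastic and positive definite. By the second expression, a step of $R$ can be sampled with at most $1/\gamma$ queries in expectation.

\paragraph{The two promises.}
Let $\Pi_U$ be the orthogonal projection onto the vectors that are supported on $U$ and sum to zero.

\begin{lemma}[Spectral core and sparse partition]\label{lem:promises}
\leavevmode
\begin{enumerate}
\item If $\Phi_{\rm in}(G[U])\ge\phi$, then $L\succeq(\phi^2/8)\Pi_U$.
\item If $\alpha_0,\psi\in(0,1)$ and $G\notin\cP_{\alpha_0,\psi}$, then $V$ has a partition into parts of size less than $\alpha_0n$ with at most $(\lfloor\log_2(1/\alpha_0)\rfloor+1)\psi dn$ edges between different parts.
\end{enumerate}
\end{lemma}

The first item is Cheeger's inequality for the lazy walk on $G[U]$, since the other edges only increase $v\tp Lv$. The second is~\cite[Lemma~4.7]{PS26}.

\section{The tester for structural testing}\label{sec:tester}

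We prove a statement that uses only the conclusions of Lemma~\ref{lem:promises}. No attempt is made to optimize its constants.

\begin{theorem}[Spectral form of Theorem~\ref{thm:main}]\label{thm:spectral}
Let $0<\beta<\alpha\le1$, $\eta=\alpha\beta/1000$, $0<\lambda\le1$ and $0<\nu\le\eta^2\lambda$. Algorithm~\ref{alg:test} has the following properties.
\begin{enumerate}
\item If $L\succeq\lambda\Pi_U$ for some $U$ with $|U|\ge\alpha n$, it accepts with probability at least $4/5$.
\item If $V$ has a partition into parts of size at most $(\alpha-\beta)n$ with at most $\nu dn$ edges between different parts, it rejects with probability at least $4/5$.
\end{enumerate}
It makes $O_\eta(d\,\nu^{-1}n^{1/2+C_\eta\nu/\lambda})$ queries, where $C_\eta=354\,\eta^{-5}\ln(1/\eta)$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\beta=(1-\kappa)\alpha$, $\lambda=\phi^2/8$, $j_0=\lfloor\log_2(1/(\kappa\alpha))\rfloor+1$, $\nu=j_0\mu\phi^2$ and $C_{\alpha,\kappa}=8j_0C_\eta$. If $8j_0\mu\le\eta^2$, apply Lemma~\ref{lem:promises} and Theorem~\ref{thm:spectral}, and take the majority of $O(\log(1/\delta))$ runs. Otherwise $C_{\alpha,\kappa}\mu\ge1$, and we can afford to read the graph and decide membership in $\cP_{\alpha,\phi}$ exactly.
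\end{proof}

\subsection{The tester}

Throughout this section, $R$ is the resolvent with $\gamma=\nu/\eta\le\eta\lambda$, and
\begin{equation}\label{eq:parameters}
\begin{gathered}
 k=\frac{\ln n}{\lambda},\qquad s=1+\Bigl\lceil\frac2\eta+\frac{3\gamma k}{\eta^4}\Bigr\rceil,\qquad r=s+1,\\
 \theta=\eta^{-2s},\qquad K=\theta^2,\qquad m=\lceil\theta^{14}\rceil,\qquad N=\lceil m\sqrt n\,\rceil .
\end{gathered}
\end{equation}
Note that $\eta\le10^{-3}$ and $s>2000$.

An \emph{$R$-path} is a tuple $\pi=(\pi_0,\dots,\pi_s)\in V^r$, and $R(\pi)=\prod_{i=1}^sR(\pi_{i-1},\pi_i)$. Deleting entry $i$ gives the tuple $\pi_{-i}$. Entries of tuples may repeat and are always counted with multiplicity. For each $i$ and $x$, the numbers $R(\pi)$ with $\pi_i=x$ form a probability distribution. By symmetry of $R$, we can sample from it by running walks of lengths $i$ and $s-i$ from $x$.

The tester has three subroutines, and every call uses fresh randomness. The first, $\Mark(x,y)$, returns a random bit that indicates whether $R^s(x,y)$ is large. It is constructed in Lemma~\ref{lem:mark}. The second is Algorithm~\ref{alg:free}, which defines the vertex weights.

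\begin{algorithm}[H]
\caption{$\Free(\mathbf z,t)$, for a tuple $\mathbf z$ of vertices and a time $t\ge0$}\label{alg:free}
\begin{algorithmic}[1]
\State for each entry $z$ of $\mathbf z$ and each $i\in\{0,\dots,s\}$, take an independent rate-one Poisson process of \emph{arrivals} on $[0,t)$
\For{each arrival $(t',z,i)$ of all these processes together, in increasing order of its time $t'$}
 \State sample an $R$-path $\pi$ with $\pi_i=z$
 \If{$\Mark(\pi_0,\pi_s)=1$}
  \If{$\Free(\pi_{-i},t')=1$} \Return $0$
  \EndIf
 \EndIf
\EndFor
\State \Return $1$
\end{algorithmic}
\end{algorithm}

The third, $\Overlap(x,y)$, samples $N$ independent $R$-paths starting at $x$ and $N$ starting at $y$. For each pair $(\pi,\pi')$, one from each list, with $\pi_s=\pi'_s$, it runs
\[
 \Mark(x,\pi_s),\qquad\Mark(y,\pi'_s),\qquad\Free\bigl((\pi_1,\dots,\pi_s,\pi'_1,\dots,\pi'_{s-1}),\theta\bigr).
\]
The pair is \emph{counted} if the results are $0,0,1$. The output is $n/N^2$ times the number of counted pairs.

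The tester applies a truncated $2s$-th root $F$ to a matrix of these outputs, where
\[
 f(t)=\max\{t,1/\theta\}^{\frac1{2s}-1},\qquad F(t)=\max\{t,0\}\,f(t).
\]
We have $0<f\le\theta$. The function $f$ is $\theta^2$-Lipschitz, $F$ is $\theta$-Lipschitz, and $|F(t)-t^{1/(2s)}|\le\eta$ for $t\ge0$.

Finally, let $\alpha'=\alpha-\beta/4$. Given bits $\zeta_1,\dots,\zeta_m$, call a symmetric $m\times m$ matrix $Z$ \emph{feasible} if there is $u\in\mathbb R^m$ such that, for all $i,j$,
\begin{equation}\label{eq:feasible}
 0\le Z_{ij}\le u_i\le\zeta_i,\qquad\sum_{j'}Z_{ij'}\ge\alpha'mu_i,\qquad\sum_{i'}u_{i'}\ge\alpha'm .
\end{equation}
Put $\Lambda_Z=\frac1{2m}\sum_{i,j}Z_{ij}(e_i-e_j)^{\otimes2}$. Comparison with the all-ones matrix shows that $0\preceq\Lambda_Z\preceq I$.

\begin{algorithm}[H]
\caption{\textsc{SketchTest}$(G,\alpha,\beta,\lambda,\nu)$}\label{alg:test}
\begin{algorithmic}[1]
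\State sample independent uniform vertices $x_1,\dots,x_m$, and set $\zeta_i=\Free((x_i),\theta)$
\State set $\Gamma_{ii}=0$, and $\Gamma_{ij}=\Gamma_{ji}=\zeta_i\zeta_j\,\Overlap(x_i,x_j)/m$ for $i<j$
\State compute $H=F(\Gamma)\succeq0$
\State compute $\val=\min\{\|H^{1/2}\Lambda_ZH^{1/2}\|:Z\text{ feasible}\}$, where $\min\emptyset=\infty$
\State accept if $\val\le20\eta$, and reject otherwise
\end{algorithmic}
\end{algorithm}

The algorithm is aborted if it exceeds the query budget fixed in Section~\ref{sec:finish}. Until then we analyze it without this cutoff.

\subsection{Analysis}

\subsubsection{Marking heavy pairs}

The first lemma adapts the bidirectional estimator of~\cite{LBG15} to powers of $R$.

\begin{lemma}[Marking]\label{lem:mark}
There is a procedure $\Mark(x,y)$ with $O(ds\sqrt n/\gamma)$ expected queries such that $h(x,y)=\Pr[\Mark(x,y)=1]$ satisfies, for all $x,y$,
\begin{equation}\label{eq:mark}
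 \sum_{z}h(x,z)\le\frac{2n}K,\qquad\bigl(1-h(x,y)\bigr)R^s(x,y)\le\frac Kn .
\end{equation}
\end{lemma}

\begin{proof}
Let $a=\gamma/(1+\gamma)$, so that $R=aI+(1-a)PR$. Given a row vector $v\ge0$ of total mass at most $1$, start with $p=0$ and $\rho=v$. While some $z$ has $c:=\rho(z)>n^{-1/2}$, add $ace_z$ to $p$ and add $(1-a)ce_zP-ce_z$ to $\rho$. This operation costs $d$ queries. It preserves nonnegativity, the total mass of $p+\rho$, and the identity $vR=p+\rho R$. The mass of $p$ grows by at least $a/\sqrt n$ each time, so there are at most $2\sqrt n/\gamma$ operations.

Apply this $s$ times, starting from $p_0=e_x$, to get $p_{j-1}R=p_j+\rho_jR$ with $0\le\rho_j\le n^{-1/2}$. Then $e_xR^s=p_s+\sum_{j=1}^s\rho_jR^{s-j+1}$. By symmetry, a random $R$-path $\pi$ starting at $y$ satisfies
\[
 q:=R^s(x,y)=p_s(y)+\E\sum_{j=1}^s\rho_j(\pi_{s-j+1}).
\]
The random sum lies in $[0,s/\sqrt n]$ and has mean at most $q$. Averaging over $\lceil\sqrt n\rceil$ paths gives an estimator $\widehat q\ge0$ with mean $q$ and variance at most $sq/n$. The procedure returns $1$ when $\widehat q\ge K/(2n)$.

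Markov's inequality gives $h(x,y)\le2nq/K$, and summing over $y$ proves the first bound. The second is trivial if $q\le K/n$. Otherwise Chebyshev's inequality gives $1-h(x,y)\le4s/(nq)$, and $4s\le K$.
\end{proof}

\subsubsection{The weights and their sampling cost}

Define
\[
 \omega(\pi)=R(\pi)h(\pi_0,\pi_s),\qquad w_t(x)=\Pr[\Free((x),t)=1],\qquad w_t(\mathbf z)=\prod_{z\in\mathbf z}w_t(z).
\]
Even without early returns, the expected number of arrivals at recursion depth $j\ge1$ of $\Free(\mathbf z,t)$ is at most $|\mathbf z|(r^2t)^j/j!$. Hence the procedure halts almost surely, and the expected number $c_t(\mathbf z)$ of arrivals that it processes, at all depths together, is bounded on bounded time intervals.

\begin{lemma}[Evolution of the weights]\label{lem:weights}
We have $\Pr[\Free(\mathbf z,t)=1]=w_t(\mathbf z)>0$ and $w_0\equiv1$. Moreover,
\begin{equation}\label{eq:ode}
 \ell_t(x):=-\frac{d}{dt}w_t(x)=\sum_{(\pi,i):\,\pi_i=x}\omega(\pi)w_t(\pi),\qquad\text{and}\qquad\ell_\theta(x)\le\frac1\theta .
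\end{equation}
\end{lemma}

\begin{proof}
Call a top-level arrival \emph{successful} if processing it would make the procedure return $0$. Different arrivals use independent randomness. So the successful arrivals belonging to an entry $z$ form a Poisson process, with intensity
\[
 \iota_{t'}(z)=\sum_{(\pi,i):\,\pi_i=z}\omega(\pi)\Pr[\Free(\pi_{-i},t')=1]\le r
\]
at time $t'$, and these processes are independent. Thus $\Free(\mathbf z,t)$ returns $1$ with probability $\prod_{z\in\mathbf z}\exp(-\int_0^t\iota_{t'}(z)\,dt')$. This proves the product formula and shows that $w$, and hence $\iota$, is continuous in time. Differentiating gives the equation for $\ell_t$. Since all weights are nonincreasing, so is $\ell_t(x)$. Therefore $\theta\ell_\theta(x)\le\int_0^\theta\ell_t(x)\,dt\le1$.
\end{proof}

The full recursion tree may have size exponential in $\theta$. As in~\cite{YYI09}, processing the arrivals in order of time makes the average cost polynomial.

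\begin{lemma}[Average sampling cost]\label{lem:cost}
We have $c_\theta(\mathbf z)\le\sum_{z\in\mathbf z}c_\theta((z))$ and $\frac1n\sum_xc_\theta((x))\le r^3\theta^2$.
\end{lemma}

\begin{proof}
A top-level arrival at time $t'$ is processed exactly when no earlier one is successful, which has probability $w_{t'}(\mathbf z)$. Hence
\begin{equation}\label{eq:cost}
 c_t(\mathbf z)=\int_0^tw_{t'}(\mathbf z)\sum_{z\in\mathbf z}g_{t'}(z)\,dt',\qquad\text{where}\quad g_t(x)=r+\sum_{(\pi,i):\,\pi_i=x}\omega(\pi)c_t(\pi_{-i}).
\end{equation}
The first claim follows from $w_{t'}(\mathbf z)\le w_{t'}(z)$ for $z\in\mathbf z$.

For the second, drop the subscript $t$ and use a dot for its derivative. Differentiating \eqref{eq:cost} and \eqref{eq:ode} gives
\begin{align*}
 \sum_x\ell(x)\dot g(x)&=\sum_\pi\omega(\pi)\sum_{i\ne j}\ell(\pi_i)\,w(\pi_{-i})\,g(\pi_j),\\
 \sum_x\dot\ell(x)g(x)&=-\sum_\pi\omega(\pi)\sum_{i,j}\ell(\pi_i)\,w(\pi_{-i})\,g(\pi_j).
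\end{align*}
All summands are nonnegative, so $\sum_x\ell(x)g(x)$ is nonincreasing. At time $0$ it is at most $r^2n$. Consequently,
\[
 \frac d{dt}\sum_xw(x)g(x)\le\sum_xw(x)\dot g(x)=\sum_\pi\omega(\pi)w(\pi)\sum_{i\ne j}g(\pi_j)=s\sum_x\ell(x)g(x)\le r^3n .
\]
Thus $\sum_xw_t(x)g_t(x)\le(r+r^3t)n$. Integrating over $[0,\theta]$ and using \eqref{eq:cost} finishes the proof.
\end{proof}

\subsubsection{The core keeps its weight}

In this subsection, $|U|\ge\alpha n$ and $L\succeq\lambda\Pi_U$. Let $(Y_\sigma)_{\sigma\ge0}$ be the continuous-time walk that starts at a uniform vertex and takes steps of $P$ at rate one. Let $\sigma_1<\sigma_2<\cdots$ be the rings of an independent Poisson clock of rate $\gamma$, and let $\sigma_0=0$. Put $X_i=Y_{\sigma_i}$. Then $X=(X_0,\dots,X_s)$ equals $\pi$ with probability $R(\pi)/n$. We abbreviate $h(X_0,X_s)$ to $h(X)$.

\begin{lemma}[Marked paths rarely stay in the core]\label{lem:rare}
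$\E\bigl[h(X)\,\one\{X_1,\dots,X_{s-1}\in U\}\bigr]\le2s\eta^{4s-4}$.
\end{lemma}

\begin{proof}
The inequality $L\succeq\lambda\Pi_U$ places $U$ inside one connected component, say $U\cup O$ with $O\cap U=\emptyset$. Starts outside this component contribute nothing, so condition on $X_0=x\in U\cup O$.

If the time spent in $O$ is erased, then $Y$ becomes a chain on $U$ that jumps at rate one according to the trace chain $P^U=P_{UU}+P_{UO}(I-P_{OO})^{-1}P_{OU}$. Its Laplacian $L^U=I-P^U$ is the Schur complement of $L$ onto $U$. So $v\tp L^Uv$ is the least value of $\tilde v\tp L\tilde v$ over extensions $\tilde v$ of $v$, and $L^U$ has spectral gap at least $\lambda$. Every entry of $e^{-kL^U}$ is therefore at most $1/|U|+e^{-\lambda k}\le2/(\alpha n)$. Let
\[
 \tau=\inf\Bigl\{\sigma:\int_0^\sigma\one\{Y_{\sigma'}\in U\}\,d\sigma'>k\Bigr\}.
\]
We have shown that $\Pr[Y_\tau=z]\le2/(\alpha n)$ for every $z$.

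If $\tau<\sigma_s$, then $\sigma_s$ is the $j$-th ring after $\tau$ for some $j\in[s]$. By the strong Markov property, the position at the $j$-th ring after $\tau$ is obtained from $Y_\tau$ by $j$ steps of $R$. Since $R$ is doubly stochastic, its point probabilities are also at most $2/(\alpha n)$. Hence $\Pr[\tau<\sigma_s,\ X_s=y]\le2s/(\alpha n)$ for every $y$. By \eqref{eq:mark}, this case contributes at most $4s/(\alpha K)\le s\eta^{4s-4}$.

If $\tau\ge\sigma_s$ and $X_1,\dots,X_{s-1}\in U$, then at least $s-1$ rings fall in $\{\sigma\le\tau:Y_\sigma\in U\}$. This set has measure $k$ and is independent of the clock. By \eqref{eq:parameters}, the probability is at most
\[
 \frac{(\gamma k)^{s-1}}{(s-1)!}\le\Bigl(\frac{e\gamma k}{s-1}\Bigr)^{s-1}\le\eta^{4s-4}.\qedhere
\]
\end{proof}

As the exterior loses weight, \eqref{eq:ode} increasingly favors paths that visit the core. The next lemma controls this effect using only the bound just proved.

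\begin{lemma}[Weight lost by the core]\label{lem:core}
$\sum_{x\in U}(1-w_\theta(x))\le3\eta n$.
\end{lemma}

\begin{proof}
Fix $t$. Let $N_U$ be the number of $i\in\{1,\dots,s-1\}$ with $X_i\in U$. By \eqref{eq:ode},
\begin{equation}\label{eq:loss}
 \frac1n\sum_{x\in V}\ell_t(x)=r\,\E[h(X)w_t(X)],\qquad\frac1n\sum_{x\in U}\ell_t(x)\le\E[h(X)w_t(X)(2+N_U)].
\end{equation}
Condition on the trajectory $Y$ and on $\sigma_s$. This fixes $X_0$ and $X_s$, and makes $\sigma_1,\dots,\sigma_{s-1}$ the order statistics of independent uniform points in $[0,\sigma_s]$. Let $\bar w$ and $\bar u$ be the averages of $w_t(Y_\sigma)$ and $\one\{Y_\sigma\in U\}$ over this interval. The conditional expectations of
\[
 \prod_{i=1}^{s-1}w_t(X_i),\qquad\one\{N_U=s-1\},\qquad N_U\prod_{i=1}^{s-1}w_t(X_i)
\]
are then $\bar w^{s-1}$, $\bar u^{s-1}$, and at most $(s-1)\bar u\bar w^{s-2}$, respectively. Considering the cases $\bar u\le\eta\bar w$ and $\bar u>\eta\bar w$ gives
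\[
 \bar u\bar w^{s-2}\le\eta\,\bar w^{s-1}+\eta^{2-s}\,\bar u^{s-1}.
\]
Multiply by $(s-1)h(X)w_t(X_0)w_t(X_s)$, take expectations, and apply Lemma~\ref{lem:rare}. The result is
\[
 \E[h(X)w_t(X)N_U]\le\eta(s-1)\,\E[h(X)w_t(X)]+2s^2\eta^{3s-2}.
\]
Since $2+\eta(s-1)\le2\eta r$, it follows from \eqref{eq:loss} that
\[
 \sum_{x\in U}\ell_t(x)\le2\eta\sum_{x\in V}\ell_t(x)+2s^2\eta^{3s-2}n .
\]
Now integrate over $0\le t\le\theta=\eta^{-2s}$. The whole graph loses weight at most $n$, so the core loses at most $(2\eta+2s^2\eta^{s-2})n\le3\eta n$.
\end{proof}

\subsubsection{A sketch of the reweighted chain}

The lemmas of this subsection hold for every graph. Write $w=w_\theta$ and $W=\operatorname{diag}(w)$, and define
\[
 M=W^{1/2}RW^{1/2},\qquad T(x,y)=\bigl(1-h(x,y)\bigr)\cdot\bigl(R(WR)^{s-1}\bigr)(x,y),\qquad B=W^{1/2}TW^{1/2}.
\]
Thus $B$ is the unmarked part of $M^s$. By \eqref{eq:mark}, the entries of $T$ lie in $[0,K/n]$. Its row and column sums are at most $1$, so $\|B\|\le1$. Also $0\preceq M\preceq I$.

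Let $\Sigma=B\tp B$, and associate with each vertex the row vectors
\[
 b_x=\sqrt n\,e_xTW^{1/2},\qquad a_x=b_xf(\Sigma)^{1/2}.
\]
Then $\Sigma=\frac1n\sum_xw(x)b_x^{\otimes2}$, and
\begin{equation}\label{eq:bounded}
 \langle b_x,b_y\rangle=n\sum_zT(x,z)w(z)T(y,z)\in[0,K],\qquad\|a_x\|^2\le K\theta=\theta^3 .
\end{equation}
Let $A=Bf(\Sigma)^{1/2}$. Its row $x$ is $\sqrt{w(x)/n}\;a_x$.

\begin{lemma}[The vectors represent $M$]\label{lem:embedding}
$\|AA\tp-M\|\le3\eta$.
\end{lemma}

\begin{proof}
The matrix $M^s-B$ is nonnegative. By the Cauchy--Schwarz inequality and \eqref{eq:ode}, the sum of its row $x$ is
\[
 \sum_{\pi:\,\pi_0=x}\omega(\pi)\sqrt{w(\pi_0)w(\pi_s)}\prod_{i=1}^{s-1}w(\pi_i)\le\sum_{\pi:\,\pi_0=x}\omega(\pi)\sqrt{w(\pi)}\le\sqrt{\ell_\theta(x)}\le\eta^s .
\]
The same computation with $\pi_s=x$ bounds the column sums. Hence $\|M^s-B\|\le\eta^s$.

Put $M'=(BB\tp)^{1/(2s)}$. For every vector $v$, the norms $\|B\tp v\|$ and $\|M^sv\|$ differ by at most $\eta^s\|v\|$. Therefore $(M')^{2s}\preceq2(M^{2s}+\eta^{2s}I)$, and the same holds with $M$ and $M'$ exchanged. By Lemma~\ref{lem:matrix}(2) and $2^{1/(2s)}\le1+\eta/4$,
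\[
 M'\preceq(1+\eta/4)(M+\eta I)\preceq M+2\eta I,
\]
and likewise $M\preceq M'+2\eta I$. Finally, $AA\tp=Bf(B\tp B)B\tp=F(BB\tp)$, which is within $\eta$ of $M'$.
\end{proof}

Let $\widehat A$ and $\widehat B$ be the matrices whose $i$-th rows are $\zeta_ia_{x_i}/\sqrt m$ and $\zeta_ib_{x_i}/\sqrt m$. The tester never sees these rows, but it learns their inner products.

\begin{lemma}[Accuracy of the sketch]\label{lem:sketch}
With probability at least $0.99$, we have $\|H-\widehat A\widehat A\tp\|\le\eta$.
\end{lemma}

\begin{proof}
Consider $\Overlap(x,y)$ for fixed $x,y$. By Lemma~\ref{lem:weights}, each of the $N^2$ pairs is counted with probability $\langle b_x,b_y\rangle/n\le K/n$. So the output has mean $\langle b_x,b_y\rangle$. Pairs with no path in common are counted independently. Two pairs that share one path, ending at $z$, are independent given that path. Each is then counted with conditional probability at most $\max\{T(x,z),T(y,z)\}\le K/n$. The variance of the output is therefore at most
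\[
 \frac{n^2}{N^4}\Bigl(N^2\frac Kn+2N^3\frac{K^2}{n^2}\Bigr)\le\frac{3K^2}m .
\]
The diagonal entries of $\widehat B\widehat B\tp$ are at most $K/m$. Summing over all entries gives $\E\|\Gamma-\widehat B\widehat B\tp\|_F^2\le4K^2/m$. By Lemma~\ref{lem:matrix}(1),
\[
 \E\|H-F(\widehat B\widehat B\tp)\|\le2\theta K/\sqrt m\le1/\theta .
\]

Next, $\widehat\Sigma=\widehat B\tp\widehat B$ is the average of the independent matrices $\zeta_ib_{x_i}^{\otimes2}$. They have mean $\Sigma$ and Frobenius norm at most $K$, so $\E\|\widehat\Sigma-\Sigma\|_F\le K/\sqrt m$ by \eqref{eq:variance}. We also have $\|\widehat B\|^2\le K$ and
\[
 F(\widehat B\widehat B\tp)-\widehat A\widehat A\tp=\widehat B\bigl(f(\widehat\Sigma)-f(\Sigma)\bigr)\widehat B\tp .
\]
By Lemma~\ref{lem:matrix}(1), the expected norm of this difference is at most $K\cdot\theta^2\cdot K/\sqrt m\le1/\theta$. Markov's inequality bounds the failure probability by $2/(\eta\theta)\le0.01$.
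\end{proof}

For feasible $Z$, an entry $Z_{ij}$ can be positive only if $\zeta_i=\zeta_j=1$. Hence
\[
 S_Z:=\widehat A\tp\Lambda_Z\widehat A=\frac1{2m^2}\sum_{i,j}Z_{ij}(a_{x_i}-a_{x_j})^{\otimes2}.
\]
We have $\|H^{1/2}\Lambda_ZH^{1/2}\|=\|\Lambda_Z^{1/2}H\Lambda_Z^{1/2}\|$ and $\|S_Z\|=\|\Lambda_Z^{1/2}\widehat A\widehat A\tp\Lambda_Z^{1/2}\|$. Since $\|\Lambda_Z\|\le1$, on the event of Lemma~\ref{lem:sketch} every feasible $Z$ satisfies
\begin{equation}\label{eq:objective}
 \bigl|\,\|H^{1/2}\Lambda_ZH^{1/2}\|-\|S_Z\|\,\bigr|\le\eta .
\end{equation}

\subsubsection{Separating the two cases}

\begin{lemma}[Completeness]\label{lem:yes}
In case~1 of Theorem~\ref{thm:spectral}, with probability at least $0.98$ some feasible $Z$ has $\|S_Z\|\le5\eta$.
\end{lemma}

\begin{proof}
Let $\bar a$ be the $w$-weighted mean of the vectors $a_x$ over $x\in U$. Let $Q$ be the orthogonal projection onto the vectors that are supported on $U$ and orthogonal to $W^{1/2}\one_U$. Then
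\[
 S:=\frac1n\sum_{x\in U}w(x)(a_x-\bar a)^{\otimes2}=A\tp QA .
\]
If $v$ is in the range of $Q$, then $W^{1/2}v$ is in the range of $\Pi_U$. Since $R\preceq(I+(\lambda/\gamma)\Pi_U)^{-1}$, this gives $v\tp Mv\le(\gamma/\lambda)\|W^{1/2}v\|^2\le\eta\|v\|^2$. By Lemma~\ref{lem:embedding}, $\|S\|=\|QAA\tp Q\|\le4\eta$.

Let $J=\{i:x_i\in U,\ \zeta_i=1\}$ and $\widehat S=\frac1m\sum_{i\in J}(a_{x_i}-\bar a)^{\otimes2}$. Then $\E\widehat S=S$, and $\E|J|\ge(\alpha-3\eta)m$ by Lemma~\ref{lem:core}. By \eqref{eq:variance}, \eqref{eq:bounded} and Markov's inequality, the bounds
\[
 |J|\ge(\alpha-4\eta)m\ge\alpha'm\qquad\text{and}\qquad\|\widehat S\|\le5\eta
\]
fail with total probability at most $(1+16\theta^6)/(\eta^2m)\le0.02$. When they hold, the indicator matrix $Z$ of $J\times J$ is feasible, with $u=\one_J$. Moreover $S_Z\preceq\widehat S$, because $\sum_{i,j\in J}(t_i-t_j)^2\le2|J|\sum_{i\in J}(t_i-\bar t)^2$ for all real numbers $t_i$ and $\bar t$.
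\end{proof}

\begin{lemma}[Soundness]\label{lem:no}
In case~2 of Theorem~\ref{thm:spectral}, with probability at least $0.89$ every feasible $Z$ has $\|S_Z\|\ge45\eta$.
\end{lemma}

\begin{proof}
Let $C(x)$ be the index of the part containing $x$, and let $\chi$ be the matrix whose row $x$ is $e_{C(x)}/\sqrt n$. Then $\|\chi\|_F=1$ and $\tr(\chi\tp L\chi)\le\nu$. From $(I-R^{1/2})^2\preceq I-R\preceq L/\gamma$ we get
\begin{equation}\label{eq:parts}
 \|\chi-R^{1/2}\chi\|_F^2\le\nu/\gamma=\eta .
\end{equation}

We first recover the parts linearly from the vectors $a_x$. Let $A_1=W^{1/2}R^{1/2}$, and let $A_2$ be the block matrix $[\,A\ \ \sqrt{3\eta}\,I\,]$. Lemma~\ref{lem:embedding} gives $A_1A_1\tp\preceq A_2A_2\tp$. Hence $O=A_2\tp(A_2A_2\tp)^{-1}A_1$ has norm at most $1$, and $A_1=A_2O$. Splitting $O\chi$ into its two blocks of rows yields
\[
 W^{1/2}R^{1/2}\chi=AD+\sqrt{3\eta}\,D',\qquad\|D\|_F,\|D'\|_F\le1 .
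\]
Put $\epsilon(x)=\|a_xD-e_{C(x)}\|^2$. Together with \eqref{eq:parts}, this shows that
\[
 \frac1n\sum_xw(x)\epsilon(x)=\|AD-W^{1/2}\chi\|_F^2\le(\sqrt{3\eta}+\sqrt\eta)^2\le8\eta .
\]

By Markov's inequality, $\frac1m\sum_i\zeta_i\epsilon(x_i)\le80\eta$ with probability at least $0.9$. By \eqref{eq:variance} applied to the vectors $e_{C(x_i)}$, every part receives at most $(\alpha-3\beta/4)m$ sample points, except with probability $16/(\beta^2m)\le0.01$. Assume both events, and let $Z$ be feasible. By \eqref{eq:feasible},
\[
 \sum_{i,j:\,C(x_i)\ne C(x_j)}Z_{ij}\ge\sum_iu_i\Bigl(\alpha'-\alpha+\frac{3\beta}4\Bigr)m\ge\frac{\alpha'\beta}2m^2\ge\frac{3\alpha\beta}8m^2 .
\]
Each pair in this sum satisfies
\[
 2=\|e_{C(x_i)}-e_{C(x_j)}\|^2\le3\bigl(\|(a_{x_i}-a_{x_j})D\|^2+\epsilon(x_i)+\epsilon(x_j)\bigr).
\]
Adding these inequalities with weights $Z_{ij}/(2m^2)$ gives
\[
 \frac{3\alpha\beta}8\le3\bigl(\tr(D\tp S_ZD)+80\eta\bigr)\le3\bigl(\|S_Z\|+80\eta\bigr).
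\]
Since $\alpha\beta/8=125\eta$, the lemma follows.
\end{proof}

\subsubsection{Proof of Theorem~\ref{thm:spectral}}\label{sec:finish}

\begin{proof}
\textbf{Correctness.}
Combine Lemma~\ref{lem:sketch} and \eqref{eq:objective} with the last two lemmas. In case~1, $\val\le6\eta$ with probability at least $0.97$. In case~2, $\val\ge44\eta$ with probability at least $0.88$.

\medskip\noindent\textbf{Query complexity.}
Given the past, processing one arrival costs $O(ds\sqrt n/\gamma)$ expected queries, not counting its recursive call. By Lemma~\ref{lem:cost}, the bits $\zeta_i$ require at most $mr^3\theta^2$ arrivals in expectation.

Consider $\Overlap(x_i,x_j)$ with $i<j$. Sampling its paths costs $O(Ns/\gamma)$ expected queries. Since $x_i$ and $x_j$ are independent and uniform, a fixed pair of paths consists of two independent stationary $R$-paths. They have the same endpoint with probability $1/n$. Conditioned on this event, the common endpoint is uniform, and hence so is every entry of either path. By Lemma~\ref{lem:cost}, the pair then requires two calls to $\Mark$ and at most $2sr^3\theta^2$ arrivals in expectation. As $N^2/n\le4m^2$, the expected number of queries of the whole algorithm is
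\[
 O\bigl(m^4s^5\theta^2d\sqrt n/\gamma\bigr)=O\bigl(\theta^{59}d\sqrt n/\gamma\bigr).
\]
We abort at $100$ times this bound, which adds at most $0.01$ to the error. Finally, $\gamma\ge\nu$, and $s\le2+2/\eta+3\nu\ln n/(\lambda\eta^5)$ gives $\theta^{59}=\eta^{-118s}=O_\eta(n^{C_\eta\nu/\lambda})$.
\end{proof}

\begin{remark}[Running time]\label{rem:time}
Computing $\val$ is a semidefinite program of size $\mathrm{poly}(m)$, and it is enough to compute $H$ and $\val$ to additive accuracy $\eta$. Sparse vectors and collisions can be handled with search trees. With unit-cost real arithmetic and sampling, the expected running time is therefore $O_\eta(d\,\nu^{-1}n^{1/2+O(C_\eta\nu/\lambda)}\log n)$.
\end{remark}

\section{Tolerant distance testing and balanced cuts}\label{sec:distance}

Theorem~\ref{thm:distance} follows from Theorem~\ref{thm:main} through two implications proved by Peng and Shen.

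\begin{lemma}[{\cite[Corollaries~B.1 and~5.1]{PS26}}]\label{lem:edit}
Let $d\ge3$, $0<\beta\le\alpha/4$, $n\ge4/\beta$ and $\alpha,\phi,\psi\in(0,1]$.
\begin{enumerate}
\item If $\dist_d(G,\cP_{\alpha,\phi})\le\zeta\le\alpha\phi/32$, then $G\in\cP_{\alpha-2\zeta/\phi,\,\phi/4}$.
\item If $G\in\cP_{\alpha-\beta,\psi}$, then $\dist_d(G,\cP_{\alpha,\psi/(2d+2)})\le5\beta/2$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:distance}]
Let $\beta=\min\{\alpha,\varepsilon\}/4$. By item~1 with $\zeta=\beta\phi/8$, a graph that must be accepted lies in $\cP_{\alpha-\beta/4,\,\phi/4}$. By item~2 and $5\beta/2<\varepsilon$, a graph that must be rejected lies outside $\cP_{\alpha-\beta,\,(2d+2)\mu\phi^2}$. Apply Theorem~\ref{thm:main} with density $\alpha-\beta/4$, size factor $(\alpha-\beta)/(\alpha-\beta/4)$, conductance $\phi/4$ and multiplier $32(d+1)\mu\le1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cut}]
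We claim that $G\in\cP_{1-b',\,\phi/2}$ in case~1. Start with $U=V$. While $G[U]$ has a cut of conductance less than $\phi/2$, remove its smaller side from $U$. Suppose that the removed set $D$ reaches size $b'n$, and consider the first such moment. Then $|D|\le(1+b')n/2\le2n/3$, and
\[
 |E(D,V\setminus D)|<\phi d|D|/2\le\phi d\min\{|D|,n-|D|\}.
\]
Both sides of this cut have at least $b'n$ vertices, which contradicts case~1. This proves the claim.

In case~2, the two sides of the cut have size at most $(1-b)n$ and are joined by at most $\mu\phi^2dn$ edges. Apply Lemma~\ref{lem:promises}(1) and Theorem~\ref{thm:spectral} with $\alpha=1-b'$, $\beta=b-b'$, $\lambda=\phi^2/32$ and $\nu=\mu\phi^2$. This is allowed for $\mu\le\mu_0:=\eta^2/32$.
\end{proof}

\section{The lower bound for small cores}\label{sec:lower}

We now prove Theorem~\ref{thm:lower}. The use of lifts with planted labels, and of the configuration model to analyze adaptive queries, follows~\cite{CKKMP18,PS26}. What we add is a second lift, whose labels are planted only inside Hamming balls defined by the first one. The notation of Section~\ref{sec:tester} is no longer in force. Put
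\[
 d=512,\qquad\psi=\mu\phi^2=\frac{\mu}{100},\qquad k=32\lceil2/\psi\rceil,\qquad p=\frac1{100},\qquad\xi=\frac p{448\ln d}.
\]
Then $k\ge64/\psi$ and $\alpha\le2^{-100/\psi}\le2^{-k-1}$. All asymptotic notation refers to $n\to\infty$ with $\alpha,\kappa,\mu$ fixed.

\subsection{The two lifts}

Suppose that the edges of a graph $B$ carry labels $Y_e$ in a vector space $\Gamma$ over $\mathbb F_2$. The \emph{lift} has vertex set $V(B)\times\Gamma$, and joins $(u,a)$ to $(v,a+Y_{uv})$ for each edge $uv$ and each $a\in\Gamma$. Its adjacency lists inherit their order from $B$.

Let $B$ be a uniformly random simple $d$-regular graph on $[N]$, with randomly ordered adjacency lists, and let $\Gamma=\mathbb F_2^k$. Choose independent uniform $X_v\in\Gamma$ for the vertices. Independently for each edge, let the \emph{noise} $Z_e$ be $0$ with probability $1-p$, and a uniformly random standard basis vector otherwise. Let $G_1$ be the lift of $B$ with labels $Y_{uv}=X_u+X_v+Z_{uv}$. The \emph{position} of $(v,a)$ is $a+X_v$. The endpoints of an edge above $e$ have positions that differ by $Z_e$.

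Let $\mathcal O$ be the family of Hamming balls in $\Gamma$ of radius at most $k/16$. Fix a vector space $Q$ over $\mathbb F_2$ of finite size $|Q|\ge2/(\kappa\alpha)$. We give each edge of $G_1$ a \emph{second label} in $Q^{\mathcal O}$, in one of two ways.
\begin{itemize}
\item Under the YES law, the second labels are independent and uniform.
\item Under the NO law, choose independent uniform $X'_{x,O}\in Q$ for $x\in V(G_1)$ and $O\in\mathcal O$. Coordinate $O$ of the label of $xy$ is $X'_{x,O}+X'_{y,O}$ if both endpoints have their positions in $O$. Otherwise it is independent and uniform.
\end{itemize}
The input $G$ is the resulting lift of $G_1$, whose vertices inherit their positions from $G_1$. We take the largest $N$ for which this lift has at most $n$ vertices, and add $O(1)$ isolated vertices. Thus $N=\Theta(n)$.

\subsection{The YES and NO instances}

\begin{lemma}[{\cite[Lemmas~6.5 and~B.1]{PS26}}]\label{lem:lift}
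\leavevmode
\begin{enumerate}
\item For fixed $j\ge1$, the lift of $B$ with independent uniform labels in $\mathbb F_2^j$ has inner conductance at least $9/20$ with probability $1-o(1)$.
\item Let $H$ have $m\ge2$ vertices, degrees at most $d$, and inner conductance at least $\phi_0>0$. After any $b\le\phi_0dm/32$ edges are deleted, some set of at least $m-2b/(\phi_0d)$ vertices induces a subgraph of inner conductance at least $\phi_0/4$.
\end{enumerate}
\end{lemma}

\begin{lemma}[The promises hold]\label{lem:instances}
Under the YES law, $G\in\cP_{\alpha,1/10}$ with probability $1-o(1)$. Under the NO law, $G\notin\cP_{\kappa\alpha,\psi}$ whenever $n$ is large.
\end{lemma}

\begin{proof}
The vertices of $G_1$ at position $0$ induce a copy of $B$ without its noisy edges. Under the YES law, the $m=(1-o(1))2^{-k}n$ vertices of $G$ at position $0$ therefore induce a uniformly labeled lift of $B$, with the edges above the noisy edges deleted. With probability $1-o(1)$, at most a $2p$ fraction of the edges is noisy, so at most $dm/100$ edges are deleted. Lemma~\ref{lem:lift} gives a core of conductance at least $9/80>1/10$ on at least $0.95m\ge\alpha n$ vertices.

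Under the NO law, suppose that $|U|\ge\kappa\alpha n$ and $\Phi_{\rm in}(G[U])\ge\psi$. Then $U$ contains no isolated vertex. Each coordinate of the position defines a cut of $G[U]$, and each of the at most $d|U|/2$ edges of $G[U]$ crosses at most one of these cuts. Let $c\in\Gamma$ be the coordinatewise majority of the positions in $U$. Summing the conductance inequality over the coordinates shows that the Hamming distances from $c$ add up to at most $|U|/(2\psi)$. So at most $16|U|/(k\psi)\le|U|/4$ vertices of $U$ are at distance more than $k/32$ from $c$.

Consider the $k/32$ balls around $c$ with radii $k/32,\dots,k/16-1$. An edge of $G[U]$ leaves at most one of them, and if it does, it has an endpoint at distance more than $k/32$. Hence one of these balls, $O$, is left by at most
\[
 \frac{32}k\cdot\frac{16d|U|}{k\psi}\le\frac{\psi d|U|}8
\]
edges of $G[U]$. Give each vertex $(x,g)\in U$ with position in $O$ the color $g_O+X'_{x,O}\in Q$. Adjacent colored vertices have the same color, so every edge of $G[U]$ that leaves a color class also leaves $O$. Each class has at most $n/|Q|\le|U|/2$ vertices, and together the classes have at least $3|U|/4$. Summing the conductance inequality over the classes shows that at least $3\psi d|U|/4$ edges leave $O$, a contradiction.
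\end{proof}

\subsection{Adaptive indistinguishability}

We strengthen the oracle. A \emph{base query} names $v\in[N]$ and reveals the edges of $B$ at $v$, their labels $Y_e$, and the second labels of all edges of $G_1$ above them. One base query suffices to answer a query to $G$.

Call a path in $B$ \emph{slow} if the sum of the noise along each of its subpaths has Hamming weight at most $k/4$. Call a cycle \emph{slow} if every path contained in it is slow.

\begin{lemma}[Only slow cycles carry information]\label{lem:transcript}
For every algorithm, the total variation distance between its transcripts under the two laws is at most the probability that it exposes a slow cycle under the YES law.
\end{lemma}

\begin{proof}
Fix $B$, $X$, $Z$ and the coins of the algorithm. Suppose that the exposed part of $G_1$ has a cycle with all positions in one ball $O\in\mathcal O$. Its projection to $B$ is a closed nonbacktracking walk, and the noise along each segment of this walk sums to a vector of weight at most $k/8$. Some segment is a cycle of $B$. Every path in that cycle is a union of at most two segments, so the cycle is slow.

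Hence, if no slow cycle is exposed, the exposed edges inside each ball form a forest. On a forest, the sums $X'_{x,O}+X'_{y,O}$ are independent and uniform. Every transcript without a slow cycle therefore has the same probability under both laws. Averaging over the fixed data proves the lemma.
\end{proof}

An algorithm can learn something about the noise from the cycles it has already closed. The next proof bounds this information by a change of measure.

\begin{lemma}[Slow cycles are hard to find]\label{lem:slow}
Under the YES law, an algorithm with at most $N^{1/2+\xi}$ base queries exposes a slow cycle with probability $o(1)$.
\end{lemma}

\begin{proof}
The second labels are fresh random bits, so we may treat them as coins and assume that the algorithm is deterministic. Generate $B$ by pairing $dN$ half-edges uniformly at random, and let the algorithm act arbitrarily if it sees a loop or parallel edges. The result is simple with probability bounded away from zero, and is then uniform~\cite{Bol80}. So it suffices to prove the bound in this model.

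Reveal the $O(N^{1/2+\xi})$ pairings one at a time. The \emph{record} at a given time lists the pairings so far, with their labels $Y_e$ and their noises $Z_e$. The algorithm does not see the noises. The law of the labels and noises on a given set of pairs does not depend on the rest of the matching. Given the record, the next partner is thus uniform among the other unmatched half-edges. In particular,
\begin{equation}\label{eq:partner}
 \Pr[\text{the next partner belongs to a vertex of }S\mid\text{record}]\le2|S|/N
\end{equation}
for every set $S$ determined by the record. The pairings that close no cycle form a spanning forest $\mathcal F$ of the exposed graph. By \eqref{eq:partner}, the expected number of other pairings is $O(N^{2\xi})$. Call a record \emph{regular} if it has at most $N^{3\xi}$ of them. With probability $1-o(1)$, all records are regular.

Call a record \emph{crowded} if some vertex is joined to more than $N^{1/2-5\xi}$ vertices by slow paths in $\mathcal F$, where paths of length zero are allowed. We claim that, with probability $1-o(1)$, no record is both regular and crowded.

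Compare the true law with a reference law in which the labels $Y_e$ are uniform and independent of each other and of the noise. Consider a record with $e$ pairings, $j$ of them outside $\mathcal F$. Given its pairs and noises, its labels have probability $|\Gamma|^{-e}$ under the reference law. Under the true law they have probability at most $|\Gamma|^{-(e-j)}$, because the labels on $\mathcal F$ are uniform. The other factors in the probability of the record are the same for both laws. So a regular record is at most $2^{kN^{3\xi}}$ times as likely under the true law.

Under the reference law, the noises on $\mathcal F$ remain independent, with their original distribution, when we condition on $\mathcal F$. Let $D=\lfloor\ln N/(8\ln d)\rfloor$. Along a fixed path of length $D$, let $S_i$ be the weight of the sum of the first $i$ noises. Whenever $S_i\le k/4$,
\[
 \E\bigl[3^{-(S_{i+1}-S_i)/2}\bigm|S_0,\dots,S_i\bigr]\le1-p+p\Bigl(\frac{\sqrt3}4+\frac3{4\sqrt3}\Bigr)\le1-\frac p8 .
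\]
Hence the path is slow with probability at most $3^{k/8}e^{-pD/8}=O(N^{-7\xi})$.

Fix a time, the forest $\mathcal F$ at that time, and a vertex $a$. At most $d^D\le N^{1/8}$ vertices are at distance less than $D$ from $a$ in $\mathcal F$. For every other vertex $v$ in the tree of $a$, let $I_v$ indicate that the first $D$ edges of the path from $v$ to $a$ form a slow path. Then $\sum_v\E I_v=O(N^{1/2-6\xi})$. Each edge lies in at most $d^D$ of these segments. A greedy coloring therefore splits them into $\Delta=Dd^D$ classes of edge-disjoint segments, and within a class the indicators are independent. H\"older's inequality over the classes gives
\[
 \E\exp\Bigl(\frac1\Delta\sum_vI_v\Bigr)\le\prod_v\bigl(\E e^{I_v}\bigr)^{1/\Delta}\le\exp\Bigl(\frac2\Delta\sum_v\E I_v\Bigr).
\]
So, for large $N$, the event $\sum_vI_v>N^{1/2-5\xi}-N^{1/8}$ has probability at most $\exp(-N^{1/2-5\xi}/(2\Delta))\le\exp(-N^{1/4})$. Take a union bound over $a$ and the time, and return to the true law. A regular crowded record occurs with probability at most $N^2\,2^{kN^{3\xi}}\exp(-N^{1/4})=o(1)$, as claimed.

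Finally, suppose that the current record is regular and not crowded, and that a half-edge of $u$ is about to be paired. This can close a slow cycle only if the partner $v$ is already joined to $u$ by an exposed slow path. Follow that path from $v$ until it first meets $u$ or an endpoint of an edge outside $\mathcal F$. The part traversed is a slow path in $\mathcal F$. Hence there are at most $(2N^{3\xi}+1)N^{1/2-5\xi}$ such vertices $v$, and they are determined by the record. By \eqref{eq:partner}, the probability that some pairing closes a slow cycle in this way is
\[
 O\bigl(N^{1/2+\xi}\cdot N^{1/2-2\xi}/N\bigr)=O(N^{-\xi}).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower}}

\begin{proof}
Suppose that a tester makes at most $N^{1/2+\xi}$ queries on every promised input, and stop it after this many queries on all other inputs. By Lemma~\ref{lem:instances}, its acceptance probabilities under the two laws differ by at least $1/3-o(1)$. By Lemmas~\ref{lem:transcript} and~\ref{lem:slow}, they differ by $o(1)$. This is a contradiction for large $n$. Since $N=\Theta(n)$, the theorem follows.
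\end{proof}

\end{document}
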